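\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:quot}}
\newtheorem*{thmB}{Theorem \ref{thm:glue}}
\newtheorem*{thmC}{Theorem \ref{thm:red}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pH}{{}^{p}\!H}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

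\title{Moduli of point objects across the wall of a rational surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\colon X\to Y$ be a birational morphism from a smooth complex projective surface to a projective surface with rational singularities. We determine the moduli space of Bridgeland stable objects of class $[\CO_x]$ across the wall defined by $f$. It is a Quot scheme which depends only on $Y$. Up to nilpotents, it is the minimal resolution of $Y$ with explicit schemes glued in along the fundamental cycles.

Tramel and Xia treated the contraction of one curve, where the moduli space is reduced. We find exactly which singularities give a reduced moduli space. For these, which include all cyclic quotient singularities, we prove reducedness in every adjacent chamber.
\end{abstract}

\section{Introduction}

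Let $X$ be a smooth complex projective surface. For the stability conditions which \cite{AB} attaches to an ample class, the moduli space of stable objects of class $[\CO_x]$ is $X$ itself. When the ample class degenerates to the pullback of an ample class under a contraction $f\colon X\to Y$, the points of the contracted curves become strictly semistable. We study the moduli space which replaces $X$ on the other side of this wall.

If $Y$ is smooth, Toda \cite{Toda13,Toda14} obtains $Y$ as a moduli space. For a $(-2)$-curve on a K3 surface one obtains $X$ again \cite{K3}. Tramel and Xia \cite{TX} showed that for one smooth rational curve $C$ with $C^2=-n\leq -2$ the answer is $X\sqcup_C\BP^{n-1}$, glued along a rational normal curve. Stability conditions on the wall have since been constructed for an ADE configuration \cite{Chou} and for certain chains \cite{Vil1}. Vilches \cite{Vil2} computed moduli spaces for disjoint curves and for chains of two curves.

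Here $Y$ may have arbitrary rational singularities. In Sections \ref{sec:heart} and \ref{sec:support} we construct the stability condition $\sigma_0$ on the wall which we need. Adding a small class $\theta$ to the polarization gives a stability condition $\sigma_\theta$ and a moduli space $M_\theta$ of objects of class $[\CO_x]$. Ample $\theta$ lie in the geometric chamber. Directly across the wall $-\theta$ is ample, and there we write $M=M_\theta$.

\begin{thmA}
$M$ is the relative Quot scheme over $Y$ of those quotients of the ideal of the graph of $f$ which have the numerical class of the ideal of a point of $X$. It depends only on $Y$.
\end{thmA}

We may therefore take $X$ to be the minimal resolution. Let $y\in Y$ be a singular point with ideal $\fm$ and fundamental cycle $Z$. The fibre $Q$ of $M$ over $y$ is the Quot scheme of quotients with $c_1=Z$ and $\chi=0$ of the vector bundle
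\[
\CK=\ker\bigl(\fm/\fm^2\otimes\CO_Z\to\CO_Z(-Z)\bigr).
\]
Let $Y'$ be the blow-up of $y$, and let $M'$ be the moduli space attached to $X\to Y'$. In Section \ref{sec:blowup} we prove the following.

\begin{thmB}
There are closed immersions $X\subseteq M'\subseteq M$. Over a neighbourhood of $y$, the scheme $X\sqcup_Z Q$ is a closed subscheme of $M$ defined by a nilpotent ideal. This ideal is a quotient of $\CL\otimes I_{X/M'}$ for a line bundle $\CL$ on $M'$, and is isomorphic to it if $Z$ is reduced. In particular $M\cong X\sqcup_ZQ$ near $y$ if $Y'$ has at most rational double points over $y$.
\end{thmB}

For one curve this is the theorem of Tramel and Xia. In Section \ref{sec:fibre} we list the components of $Q$ when $Z$ is reduced. For example, a chain of $N$ curves with $C_i^2=-n_i\leq-3$ gives $2^{N-1}$ components, each of dimension $1+\sum(n_i-2)$. In Section \ref{sec:red} we decide when the moduli spaces are reduced.

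\begin{thmC}
For the minimal resolution $X$ of $Y$, the following are equivalent.
\begin{enumerate}
\item $M$ is reduced.
\item $M_\theta$ is reduced for every small generic $\theta$.
\item Every singular point of $Y$ is a rational double point or satisfies the condition

$(*)$ an exceptional curve $C$ which meets at least three others meets fewer than $-C^2$ others.
\end{enumerate}
In this case $M_\theta\cong X\sqcup_ZQ_\theta$ over a neighbourhood of each singular point $y$, where $Q_\theta$ is the fibre of $M_\theta$ over $y$.
\end{thmC}

Thus the shape of the answer in \cite{TX,Vil2} persists for all cyclic quotient singularities, in all adjacent chambers. It fails already for the quotient singularity given by a $(-3)$-curve meeting three $(-2)$-curves. When $Z$ is not reduced and $Y'$ has worse than double points, Theorem \ref{thm:glue} only bounds the nilpotent ideal, although Theorem \ref{thm:quot} still determines the scheme $M$.

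\section{Background}\label{sec:back}

Throughout, $f\colon X\to Y$ is birational, and $Y$ is normal and projective with $Rf_*\CO_X=\CO_Y$. The exceptional curves $C_i$ are smooth and rational, and they form trees with normal crossings. We put $n_i=-C_i^2$. Stability conditions are numerical and in the sense of \cite{Bri}; see \cite{MS} for the standard facts about them.

Let $y\in Y$ have ideal $\fm$, and let $Z=Z_y$ be the scheme-theoretic fibre. If $Z$ is not a point then, by \cite{Artin}, it is the fundamental cycle, and
\[
H^0(\CO_Z)=\BC,\qquad H^1(\CO_Z)=0,\qquad H^0(\CO_Z(-Z))=\fm/\fm^2\cong\BC^{e+1},\qquad e:=-Z^2 .
\]
The point $y$ is singular if and only if $e\geq2$. It is a rational double point if and only if $e=2$, which on the minimal resolution means that all curves over $y$ are $(-2)$-curves. The blow-up $Y'$ of a singular point $y$ is normal with rational singularities \cite{Lipman}. The map $f$ factors through $f'\colon X\to Y'$, which contracts a curve $C$ over $y$ exactly when $Z\cdot C=0$.

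Call a sheaf $F$ \emph{null} if $Rf_*F=0$. Null sheaves are pure of dimension one. They form an abelian category of finite length with simple objects $\CO_{C_i}(-1)$. Let $\Per$ be the category ${}^{-1}\!\Per(X/Y)$ of \cite{Flops}. Its objects are the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $f_*H^{-1}(E)=0$ and $f^*f_*H^0(E)\to H^0(E)$ is surjective. Let $\Per_0$ be the subcategory of objects supported on finitely many fibres.

\begin{thm}[{\cite[Section 3]{VdB}}]\label{thm:vdb}
There is a vector bundle $\CM\in\Per$ such that $Rf_*(\CM^\vee\otimes-)$ is a derived equivalence which identifies $\Per$ with the coherent $f_*\mathcal{E}nd(\CM)$-modules. The simple objects of $\Per_0$ are the $\CO_{Z_y}$ and the $\CO_{C_i}(-1)[1]$.

The same holds for any projective morphism to the spectrum of a complete local ring with residue field $\BC$, if $Rf_*\CO=\CO$ and the fibres have dimension at most one. If the closed fibre is reduced, one can take $\CM=\CO\oplus\bigoplus L_i$, with line bundles $L_i$ satisfying $L_i\cdot C_j=\delta_{ij}$.
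\end{thm}

We also use the deformation theory of sheaves on nodal curves.

\begin{thm}[{see \cite[Section 3]{CKV}}]\label{thm:nodal}
Consider a family of nodal curves over $\BC[[t]]$ with regular total space, and a torsion-free sheaf of rank one on the special fibre. Its deformation functor on Artinian $\BC[[t]]$-algebras is formally smooth over the product of the local deformation functors at the nodes where it is not free. Each of these has hull $\BC[[t,a,b]]/(ab-t)$.
\end{thm}

\section{Construction of a heart}\label{sec:heart}

Fix a finite map $Y\to\BP^2$, let $h\colon X\to\BP^2$ be its composite with $f$, and put $H=h^*\CO(1)$. For a complex $E$ write $r=\ch_0(E)$, $c_1=\ch_1(E)$, $d=H\cdot c_1$ and $\chi=\chi(E)$. The functor $\Phi=Rh_*(\CM^\vee\otimes-)$ identifies $\Per$ with the coherent modules over $\mathcal R=h_*\mathcal{E}nd(\CM)$. With $m=\rk\CM$, Riemann--Roch gives
\begin{equation}\label{eq:rr}
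\rk\Phi E=mH^2r,\qquad \deg\Phi E=md+\mathrm{const}\cdot r,\qquad \ch_2\Phi E=m\chi+(\text{linear in }r,c_1).
\end{equation}
So the slope $\mu=d/r$, with $\mu=\infty$ for $r=0$, has Harder--Narasimhan filtrations on $\Per$. Following \cite{Toda13}, let $\CB$ be the tilt of $\Per$ at slope $0$. Its objects have perverse cohomology $\pH^{-1}$ with all slopes $\leq0$ and $\pH^0$ with all slopes $>0$.

Semistable perverse sheaves can have torsion along the exceptional curves, so we need a substitute for the Bogomolov inequality. Fix a Euclidean norm on $N^1(X)_{\mathbb R}$. Implied constants below do not depend on the object considered.

\begin{lem}\label{lem:plane}
\begin{enumerate}
\item There is a constant $k$ such that, for every $\mu$-semistable $E\in\Per$ of positive rank, the Harder--Narasimhan slopes of the sheaf $\Phi E$ differ from its slope by at most $k$.
\item If $T$ is a finite length quotient of $\CO_{\BP^2,p}^{\,\rho}$ with socle of dimension $s$, then $s^2\leq2\rho\,\mathrm{length}(T)$.
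\end{enumerate}
\end{lem}

\begin{proof}
Choose $k$ with $\mathcal R(k)$ globally generated. The submodule generated by the first Harder--Narasimhan factor $N_1$ is a quotient of a sum of copies of $N_1(-k)$. Hence $\mu(N_1)-k\leq\mu(\Phi E)$. For the last factor $N_2$, the image of $\Phi E\to\mathcal{H}om(\mathcal R,N_2)$ is a quotient module contained in a sum of copies of $N_2(k)$. Hence $\mu(\Phi E)\leq\mu(N_2)+k$.

For the second claim, degenerate $T$ to a sum of $\rho$ quotients by monomial ideals. This does not decrease $s$. A summand with socle of dimension $s_j$ has length at least $s_j^2/2$, and the Cauchy--Schwarz inequality applies.
\end{proof}

\begin{prop}\label{prop:bog}
There are constants $c,\delta>0$ such that the quadratic form
\[
q=c(r^2+d^2)-r\chi-\delta\|c_1\|^2
\]
is non-negative on objects $E$ of the following types:
\begin{enumerate}
\item[(i)] $E\in\Per$, $r=0$ and $\Hom(\Per_0,E)=0$;
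\item[(ii)] $E\in\Per$ is $\mu$-semistable of positive rank;
\item[(iii)] $E\in\CB$, $\pH^{-1}(E)$ is of type (ii), $\pH^0(E)\in\Per_0$, and $\Hom(\Per_0,E)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $c_1=u+w$, with $w$ in the span of the $C_i$ and $u$ orthogonal to it. Put $\Omega=r^2+d^2+|r|\,\|c_1\|$. It suffices to bound each of $\delta\|u\|^2$ and $\delta\|w\|^2$ by $-r\chi+O(\Omega)$ for some $\delta>0$, since the mixed term of $\Omega$ can then be absorbed.

We begin with $u$. In case (i), $f_*c_1$ is effective of degree $d$ on the $\mathbb Q$-factorial surface $Y$, so $\|u\|=O(d)$. In case (ii), no object of $\Per$ of rank zero maps nontrivially to $E$. Hence $E$ is a sheaf, and its torsion $F$ has $f_*F=0$. In particular $\chi(F)\leq 0$. The sheaf $G=E/F$ is slope semistable for $H$, since for any subsheaf $E'\subseteq E$ the image of $f^*f_*E'\to E'$ is perverse with the same $r$ and $d$. The Bogomolov inequality holds for the nef and big class $H$ \cite[Theorem 3.2]{Langer}. With the Hodge index theorem it gives
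\[
2r\chi\leq2r\chi(G)\leq(c_1(G)-rK_X/2)^2+O(r^2)\leq-2\delta\|u\|^2+O(r^2+d^2).
\]
Case (iii) follows from case (ii) applied to $\pH^{-1}(E)$, because $\chi\geq0$ on $\Per_0$.

We turn to $w$. Let $C$ be an exceptional curve, $p=h(C)$ and $S=\CO_C(-1)$. Let $b$ be the total dimension of the cohomology of $\Phi E\otimes^L\CO_p$. The Koszul complex shows that $S$ is a summand of $S\otimes^L(Lh^*\CO_p)^\vee$. So $R\Hom(S,E)$ is a summand of $R\Hom(S,E\otimes^LLh^*\CO_p)$. The perverse cohomology of $E\otimes^LLh^*\CO_p$ has total length at most $b$, and only finitely many simple objects lie over $p$. Thus $\chi(S,E)=O(b)$, that is,
\begin{equation}\label{eq:b}
C\cdot c_1=O(|r|+b).
\end{equation}

In case (i), $\Phi E$ is pure of dimension one. Its minimal presentation at $p$ is a square matrix whose determinant defines a curve of degree $md$. So $b\leq2md$, and we are done.

In case (ii) put $N=\Phi E$, and in case (iii) put $N=R\mathcal{H}om(\Phi E,\CO)[1]$. We claim that $N$ is a torsion-free sheaf. This is clear in case (ii). In case (iii), $H^0(N)$ is torsion-free, and the only other possible cohomology sheaf is $H^1(N)$. It vanishes because for every point $p'$
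\[
\Hom(\CO_{p'},\Phi E)=\Hom(\CM\otimes Lh^*\CO_{p'},E)=0.
\]
Here we use that the perverse cohomology of $\CM\otimes Lh^*\CO_{p'}$ lies in $\Per_0$ and in degrees $\leq0$.

Let $\ell$ be the length of $N^{\vee\vee}/N$, and let $s$ be the dimension of its socle at $p$. Then $b=\rk N+2s$. By \eqref{eq:b} and Lemma \ref{lem:plane}(2), $\|w\|^2=O(r^2+|r|\ell)$. Lemma \ref{lem:plane}(1) and the Bogomolov inequality on $\BP^2$ give $|r|\ch_2(N^{\vee\vee})\leq O(r^2+d^2)$. By \eqref{eq:rr},
\[
|r|\ell=|r|\ch_2(N^{\vee\vee})-r\ch_2(\Phi E)\leq-mr\chi+O(\Omega).\qedhere
\]
\end{proof}

\section{Central charge and support property}\label{sec:support}

Choose an ample $\mathbb Q$-divisor $A$ with $A\cdot Z_y<1$ for all one-dimensional fibres, and put
\[
W_\alpha=-\chi+A\cdot c_1+\alpha r+id .
\]
In the notation of \cite{TX}, this corresponds to $\beta=K_X/2+A$ and $k=-1$. Choose $\alpha_0$ so that the form $(\alpha-c)r^2+rA\cdot c_1+\delta\|c_1\|^2$ is positive definite for $\alpha\geq\alpha_0-1$. For such $\alpha$, the form $q$ is negative definite on $\ker W_\alpha$.

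\begin{lem}\label{lem:hn}
For $\alpha\geq\alpha_0-1$, $W_\alpha$ is a stability function on $\CB$ with the Harder--Narasimhan property.
\end{lem}

\begin{proof}
We have $d\geq0$ on $\CB$. An object with $d=0$ is an extension of an object of $\Per_0$ by $P[1]$, where $P$ is zero or semistable of slope $0$. By the choice of $A$, $W_\alpha<0$ on the simple objects of $\Per_0$. If $P\neq0$, then $q(P)\geq0$ gives $W_\alpha(P)>0$.

As $d$ is an integer, it remains to see that $\CB$ is noetherian \cite[Proposition 4.10]{MS}. Let $L_1\subseteq L_2\subseteq\cdots\subseteq E$. Replacing $E$ by some $E/L_n$, we may assume that $d(L_j)=0$ and $\pH^0(E)=\pH^0(E/L_j)$. The ranks of the $L_j$ are then non-increasing and at least $-r(\pH^{-1}E)$. So we may also assume that they vanish, which means $L_j\in\Per_0$. Now $L_j$ is the cokernel of $\pH^{-1}(E)\to\pH^{-1}(E/L_j)$. Hence $\Phi L_j$ embeds in $N^{\vee\vee}/N$ for $N=\Phi(\pH^{-1}E)$, and the chain stabilizes.
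\end{proof}

The next argument is the induction used in \cite{Toda13,BMS,TX}.

\begin{lem}\label{lem:q}
If $\alpha\geq\alpha_0$ and $E\in\CB$ is $W_\alpha$-semistable with $d>0$, then $q(E)\geq0$.
\end{lem}

\begin{proof}
Every nonzero subobject $E'$ has $d(E')>0$. Suppose first that $E$ stays semistable for all larger $\alpha$. Then $r(E')/d(E')\geq r/d$ for all $E'$. If $\pH^{-1}(E)=0$, this makes $E$ of type (i) or (ii). Otherwise the subobject $\pH^{-1}(E)[1]$ forces $r<0$, and the quotient $\pH^0(E)$ must have $d=0$. The first Harder--Narasimhan factor of $\pH^{-1}(E)$ then shows that $E$ is of type (iii). So Proposition \ref{prop:bog} applies.

Otherwise there is a largest $\alpha_1\geq\alpha$ for which $E$ is semistable. Consider the subobjects $E'$ which destabilize $E$ somewhere in $[\alpha_1,\alpha_1+\frac12]$. The affine functions $a\mapsto-\mathrm{Re}\,W_a(E')$ are uniformly bounded below at a point of this interval. They are uniformly bounded above at $\alpha_1\pm1$, by the mass of $E$. Their coefficients lie in a discrete set, so only finitely many such functions occur.

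It follows that at $\alpha_1$ the object $E$ is an extension of two semistable objects of the same phase and smaller $d$. By induction on $d$, their classes satisfy $q(v_1),q(v_2)\geq0$. Since $v_1-\lambda v_2\in\ker W_{\alpha_1}$ for some $\lambda>0$, we get $q(v_1,v_2)\geq0$. Hence $q(E)\geq0$.
\end{proof}

\begin{prop}\label{prop:stab}
The pair $\sigma_0=(W_{\alpha_0},\CB)$ is a stability condition with the support property. Its semistable objects of phase $1$ and rank $0$ are the objects of $\Per_0$.
\end{prop}

\begin{proof}
A class $v$ with $q(v)\geq0$ satisfies $\|v\|=O(|W_{\alpha_0}(v)|)$. By Lemma \ref{lem:q} this covers the semistable objects with $d>0$. It also covers the objects $P[1]$ in the proof of Lemma \ref{lem:hn}. The simple objects of $\Per_0$ have finitely many classes, and $|W_{\alpha_0}|$ is additive in phase $1$. The last claim follows from the same description of the objects with $d=0$.
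\end{proof}

\section{Wall-crossing}\label{sec:wall}

By a \emph{point object} we mean an object of $\Per_0$ of numerical class $[\CO_x]$. Since $\chi=1$ and $c_1=0$, its composition factors are one $\CO_{Z_y}$ and the $\CO_{C_i}(-1)[1]$, with the multiplicities of the $C_i$ in $Z_y$.

For small $\theta\in N^1(X)_{\mathbb R}$, let $\sigma_\theta$ be the deformation of $\sigma_0$ with central charge $W_{\alpha_0}+i\,\theta\cdot c_1$. We apply Proposition \ref{prop:stab} and the local finiteness of walls \cite[Section 9]{K3}. The $\sigma_\theta$-semistable objects of class $[\CO_x]$ and phase $1$ are the point objects all of whose subobjects in $\Per_0$ satisfy $\theta\cdot c_1\geq0$. Call $\theta$ \emph{generic} if $\theta\cdot D\neq0$ for all divisors $0<D\leq Z_y$ and all $y$. Then these objects are stable.

If $\theta$ is ample, all skyscraper sheaves are stable, so $\sigma_0$ lies in the closure of the geometric chamber. If $-\theta$ is ample, a point object $E$ is stable if and only if
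\begin{equation}\label{eq:opp}
\Hom(E,\CO_{C_i}(-1)[1])=0\quad\text{for all }i.
\end{equation}

For generic $\theta$, let $M_\theta$ be the corresponding open subspace of the algebraic space of simple complexes \cite{Lie}. We write $M$ for $M_\theta$ when $-\theta$ is ample. For a morphism $g\colon S\to Y$, let $I_g\subset\CO_{Y\times S}$ be the ideal of its graph.

\begin{lem}\label{lem:family}
Let $\CE$ be a family of point objects over $S$. After twisting by a line bundle on $S$, there are a morphism $g\colon S\to Y$ and a triangle
\[
\CI\xrightarrow{\ \iota\ }\CO_{X\times S}\to\CE
\]
such that $\CI$ is an $S$-flat sheaf and $R(f\times1)_*\CI=I_g$. The torsion subsheaf of a fibre $I$ of $\CI$ is $H^{-1}(E)$, and it is null.
\end{lem}

\begin{proof}
For a point object, $Rf_*E=\CO_y$. Also $H^0(E)\neq0$, because $H^{-1}(E)$ is pure and $c_1(E)=0$. Hence $f_*H^0(E)\neq0$. The sequence
\[
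0\to R^1f_*H^{-1}(E)\to\CO_y\to f_*H^0(E)\to0
\]
shows that $H^{-1}(E)$ is null and that the section $\CO_X\to E$ generates $H^0(E)$. So $I$ is a sheaf with the stated torsion.

In a family, $R(f\times1)_*\CE$ is flat with fibres of length one. It is therefore a line bundle on the graph of a morphism $g$. A twist makes it trivial, which gives $\CO\to\CE$. Finally, a perfect complex whose derived fibres are sheaves is a flat sheaf.
\end{proof}

We obtain a morphism $M_\theta\to Y$, which is an isomorphism wherever $f$ is. Over the completion of $Y$ at a point, Theorem \ref{thm:vdb} identifies $M_\theta$ with a moduli space of stable modules in the sense of \cite{King}; see \cite{Kar}. Hence $M_\theta$ is proper over $Y$. For the minimal resolution of a rational double point the algebra is Morita equivalent to the preprojective algebra \cite{Wem}, and the McKay correspondence \cite{CS} gives
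\begin{equation}\label{eq:mckay}
M_\theta\cong X\quad\text{near a rational double point, for all generic }\theta.
\end{equation}

\begin{thm}\label{thm:quot}
$M$ is the relative Quot scheme over $Y$ of those quotients of the ideal of the graph of $f$ which have the numerical class of the ideal of a point of $X$. It depends only on $Y$.
\end{thm}

\begin{proof}
An $S$-point of the Quot scheme is a morphism $g\colon S\to Y$ with a flat quotient of $(f\times1)^*I_g$. A family of point objects gives a map $(f\times1)^*I_g\to\CI$ by Lemma \ref{lem:family}. On a fibre, the cokernel of $f^*\fm=f^*f_*I\to I$ is null. Condition \eqref{eq:opp} says that $\Hom(I,\CO_{C_i}(-1))=0$ for all $i$. Since $f^*\fm$ has no nonzero maps to null sheaves, this holds exactly when the cokernel vanishes. So $M$ maps to the Quot scheme.

Conversely, let $(f\times1)^*I_g\to\CI$ be a flat quotient of the given class. Off $X\times_YS$ the source is $\CO$ and the map is an isomorphism. This open set is dense in every fibre, so the kernel maps to zero in $\CO_{X\times S}$. We get a map $\iota\colon\CI\to\CO$.

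On a fibre, the cone $E$ of $\iota$ has $H^0(E)=\CO_{Z_y}$, and $F=H^{-1}(E)$ is a quotient of $\ker(f^*\fm\to\CO_X)$. This kernel has $R^1f_*=0$, because $R^1f_*f^*\fm=0$ and $f_*f^*\fm\to f_*(\fm\CO_X)=\fm$ is onto. As $\chi(F)=0$, the sheaf $F$ is null. So $E$ is a point object satisfying \eqref{eq:opp}. The two constructions are mutually inverse.

Now suppose $b\colon X\to X_1$ contracts a $(-1)$-curve $C$ in a fibre of $f$. A quotient $I_1$ on $X_1$ has no subsheaf of finite length, so it has a resolution by two vector bundles. Hence $Lb^*I_1=b^*I_1$ is a quotient of the required kind on $X$.

Conversely, for $I$ on $X$ we have $\Hom(I,\CO_C(-1))=0$. Also $\Ext^2(I,\CO_C(-1))=\Hom(\CO_C,I)^*=0$, as the torsion of $I$ is null. Since $\chi(I,\CO_C(-1))=0$, we get $R\Hom(I,\CO_C(-1))=0$. By the semiorthogonal decomposition of a blow-up, $I=Lb^*Rb_*I$, and the same follows in families. Here $Rb_*I$ is a sheaf, as $I$ is a quotient of $f^*\fm$. It is a quotient of the pullback of $\fm$ to $X_1$, since this can be checked after applying $b^*$. So $X$ and $X_1$ give the same scheme, and we can descend to the minimal resolution.
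\end{proof}

From now on $X$ is the minimal resolution, $y$ is a singular point, and $Q$ is the fibre of $M$ over $y$.

\begin{cor}\label{cor:Q}
$Q$ is the Quot scheme of quotients of $\CK$ with $c_1=Z$ and $\chi=0$. All these quotients are null.
\end{cor}

\begin{proof}
The kernel of $f^*\fm\to\CO(-Z)$ is $L_1f^*\CO_y$, which is an $\CO_Z$-module. Restricting the locally split surjection to $Z$ identifies this kernel with $\CK$. By the proof above, the families in $Q$ are the factorizations $f^*\fm\twoheadrightarrow I\twoheadrightarrow\CO(-Z)$. These correspond to quotients of $\CK$.
\end{proof}

\section{Comparison with the blow-up of $Y$}\label{sec:blowup}

Since $\iota$ is an isomorphism off $X\times_YS$, we may replace $Y$ by an affine neighbourhood $\Spec R$ of $y$ containing no other singular point. For $a\in R$ put $a_S=g^*a$, and let $s_a$ be the unique section of $\CI$ with $\iota(s_a)=a-a_S$. For families in $M$ or $M'$, the sheaf $\CI$ is a quotient of the pullback of an ideal. Hence
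\begin{equation}\label{eq:koszul}
\iota(s)\,s'=\iota(s')\,s\quad\text{for all local sections }s,s'\text{ of }\CI.
\end{equation}
Let $J=\fm\CO_M$ be the ideal of $Q$.

\begin{lem}\label{lem:hom}
For $I$ in $M$, every nonzero map $I\to\CO_Z$ is surjective, and $\dim\Hom(I,\CO_Z)\leq1$.
\end{lem}

\begin{proof}
We may assume that $I$ lies over $y$. Let $F$ be its torsion. Since $I$ is globally generated and $H^0(\CO_Z)=\BC$, any $k$ independent maps give a surjection $I\to\CO_Z^k$. Suppose $k=2$. The cokernel of $F\to\CO_Z^2$ is a quotient of $\CO_Z(-Z)$. Comparing first Chern classes and using purity, we see that $F$ injects and that the cokernel is $\CO_Z(-Z)$. Euler characteristics give $2=e+1$, which is impossible at a singular point.
\end{proof}

\begin{prop}\label{prop:embed}
There is a closed immersion $M'\to M$ over $Y$, and $J$ is a quotient of a line bundle $\CL$ on $M'$.
\end{prop}

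\begin{proof}
By \cite[7.7.8]{EGA} there is a coherent sheaf $\mathcal H$ on $M$ with $\Hom(\CI,\CO_Z\boxtimes N)=\Hom(\mathcal H,N)$ for all quasi-coherent $N$, compatibly with base change. By Lemma \ref{lem:hom}, $\mathcal H$ is locally cyclic. So it is a line bundle $\CL$ on a closed subscheme $M^\sharp\subseteq M$. This subscheme represents the pairs consisting of a family $\CI$ and a surjection $\psi\colon\CI\to\CO_Z\boxtimes L$, with $L$ invertible.

The restriction $\iota|_Z$ sends $s_a$ to $-a_S$ for $a\in\fm$. It therefore corresponds to a map $\mathcal H\to\CO_M$ with image $J$. It remains to identify $M^\sharp$ with $M'$. We do so by
\[
(\CI,\psi)\longmapsto\CI':=(\ker\psi)(Z).
\]

\emph{This defines a family in $M'$.} Locally on $S$, choose $t\in\fm$ and a trivialization of $L$ with $\psi(s_t)=1$. Applying $\psi$ to \eqref{eq:koszul} gives $\iota|_Z=-t_S\psi$. So $\iota$ induces a map $\iota'\colon\CI'\to\CO$. We must check that the fibres of its cone are stable point objects for $f'$. Away from $y$ the cone is unchanged.

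Over $y$, the map $\psi$ is induced by a nonzero functional $v$ on $\fm/\fm^2$. The image $\psi(F)=v(\CK)$ of the torsion of $I$ is the ideal of the fibre of $Z\to\BP^e$ over $[v]$. This fibre is not empty. Indeed, a surjection $F\to\CO_Z$ would be an isomorphism by purity, while $\chi(F)=0$. So $[v]$ is a point $y'\in Y'$, and $\psi(F)$ is the ideal of $Z'=f'^{-1}(y')$ in $Z$. This ideal is null.

It follows that $\iota'$ has cokernel $\CO_{Z'}$ and kernel $F'(Z)$, where $F'=\ker(\psi|_F)$ is null with $c_1(F')=c_1(\CO_{Z'})$. As $\CO(Z)$ is trivial near $Z'$, the cone is a point object for $f'$. For a curve $C\subseteq Z'$ we have $\Ext^1(\CO_Z,\CO_C(-1))=0$, because $Z\cdot C=0$. Hence $\Hom(\ker\psi,\CO_C(-1))=0$, which is stability. The sections $s_a$ map to $\CI'$, so the resulting morphism $S\to Y'$ lifts $g$.

\emph{The inverse.} Let $\CI'$ be a family in $M'$. Locally on $S$, choose $t\in\fm$ generating $\CO_{Y'}(1)=\fm\CO_{Y'}$ along the image of $S$. Define $\CI$ as the pushout of $s_t\colon\CO(-Z)\to\CI'(-Z)$ along $\CO(-Z)\subset\CO$. There is an exact sequence
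\begin{equation}\label{eq:ext}
0\to\CI'(-Z)\to\CI\xrightarrow{\ \psi\ }\CO_{Z\times S}\to0,
\end{equation}
so $\CI$ is flat. The maps $\iota'$ and $t-t_S$ define $\iota\colon\CI\to\CO$. Away from $y$ the cone is again unchanged.

Consider a fibre over a point $y'$ above $y$, with ideal $\fm'$. The sheaf $I'(-Z)$ is a quotient of $f'^*(\fm'(1))$. It is globally generated, because $\CO_{Y'}(1)$ is very ample. Its sections map isomorphically to $H^0(\fm'(1))$, a hyperplane in $\fm$ which does not contain $t$. By \eqref{eq:ext}, $\iota$ identifies $H^0(I)$ with $\fm$, and $I$ is globally generated. So $I$ lies in $M$ by Theorem \ref{thm:quot}.

Finally, for any pair $(\CI,\psi)$ with $\psi(s_t)=1$, the sheaf $\CI$ is the pushout of $s_t\colon\CO(-Z)\to\ker\psi$. So the two constructions are mutually inverse.
\end{proof}

\begin{lem}\label{lem:exact}
If $Z$ is reduced, then $\CL\to J$ is an isomorphism.
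\end{lem}

\begin{proof}
Let $p\in M'$ lie over a point $y'$ above $y$, and put $Z'=f'^{-1}(y')$. Choose a general $t\in\fm$. After shrinking $Y$, its divisor is a nodal curve $Z+\Gamma$, with $\Gamma$ affine and disjoint from $Z'$. Near $p$ we have $J=(t)$. We must show that the annihilator of $t$ in $\CO_{M,p}$ maps to zero in every Artinian quotient $B$ of $\CO_{M',p}$. It suffices to extend the $B$-point of $M$ along a surjection $\tilde B\to B$ whose kernel is $\ann(t_{\tilde B})$.

Let $\Sigma_B\subset X\times\Spec B$ be the curve $t=t_B$, and put $G=\CI'/\CO s_t$. By \eqref{eq:koszul}, $G$ is a sheaf on $\Sigma_B$. It is flat over $B$, and its closed fibre is torsion-free of rank one. The map $\iota'$ induces $\gamma'\colon G\to\CO_{\Sigma_B}$, and hence $\gamma\colon G(-Z)\to\CO_{\Sigma_B}$. By \eqref{eq:ext} we have $\CI/\CO s_t=G(-Z)$. Therefore $\CI$ is the fibre product of $\gamma$ and $\CO\to\CO_{\Sigma_B}$.

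By Theorem \ref{thm:nodal} there is a surjection
\[
N=\BC[[t,a_j,b_j,w_l]]/(a_jb_j-t)\to B,
\]
with kernel $\mathfrak a$ say, such that $G$ lifts to every Artinian quotient of $N$ over $B$. Put $\tilde B=N/(t\mathfrak a+\fm_N^k)$ with $k\gg0$. Since $t$ is a nonzerodivisor in $N$, the Artin--Rees lemma gives $\ann(t_{\tilde B})=\mathfrak a\tilde B$. Let $\tilde G$ be a lift of $G$ to $\Sigma_{\tilde B}$.

We now lift $\gamma$. Off $\Gamma$, the sheaf $\CO(-Z)$ is generated by $t$, and we put $\tilde\gamma(t\otimes x)=t_{\tilde B}\,\gamma'(x\bmod\mathfrak a)$. This is well defined because $t_{\tilde B}\mathfrak a=0$. On an affine neighbourhood of $\Gamma$ in $(Z\cup\Gamma)\setminus Z'$, the sheaf $G$ is free. There we lift $\gamma'$ arbitrarily and compose with $\tilde G(-Z)\to\tilde G$. The two definitions agree on the overlap, since $t=t_{\tilde B}$ on $\Sigma_{\tilde B}$.

The fibre product of $\tilde\gamma$ and $\CO\to\CO_{\Sigma_{\tilde B}}$ is a flat lift of $(\CI,\iota)$. It has a section mapping to $t-t_{\tilde B}$, so its cone is the required $\tilde B$-point.
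\end{proof}

\begin{thm}\label{thm:glue}
There are closed immersions $X\subseteq M'\subseteq M$. Over a neighbourhood of $y$, the scheme $X\sqcup_Z Q$ is a closed subscheme of $M$ defined by a nilpotent ideal. This ideal is a quotient of $\CL\otimes I_{X/M'}$ for a line bundle $\CL$ on $M'$, and is isomorphic to it if $Z$ is reduced. In particular $M\cong X\sqcup_ZQ$ near $y$ if $Y'$ has at most rational double points over $y$.
\end{thm}

\begin{proof}
The map $f'$ contracts fewer curves than $f$. So Proposition \ref{prop:embed} and induction give the immersions. They are over $Y$, so $X\cap Q=Z$ as schemes. Hence the ideal $J\cap I_{X/M}$ defines $X\sqcup_ZQ$. It is nilpotent, since $M=X\cup Q$ as sets.

The composite $\CL\to J\to\CO_X(-Z)$ is a surjection onto a line bundle on $X$, so its kernel is $\CL\otimes I_{X/M'}$. This kernel maps onto $J\cap I_{X/M}$. If $Z$ is reduced it does so isomorphically, by Lemma \ref{lem:exact}. The last claim follows from \eqref{eq:mckay}.
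\end{proof}

If $Z=C$ is a single $(-n)$-curve, then $Y'=X$, $\CK=\CO_C(-1)^{n}$ and $Q=\BP^{n-1}$. The map $C\to Q$ sends $x$ to the quotient $\CK\to\CO_C(-x)$, and its image is a rational normal curve. This recovers the main theorem of \cite{TX}.

\section{The fibre over a singular point}\label{sec:fibre}

Write $Z=\sum r_iC_i$ and $a_i=-Z\cdot C_i$. Let $\fS$ be the stack of null $\CO_Z$-modules with $c_1=Z$.

\begin{lem}\label{lem:smooth}
The map $Q\to\fS$ is smooth of relative dimension $e$. A sheaf $F$ lies in its image if and only if $\dim\Hom(F,\CO_{C_i}(-1))\leq a_i$ for all $i$.
\end{lem}

\begin{proof}
For any null $\CO_Z$-module $F$ there is an exact sequence $0\to F(Z)\to F^{e+1}\to\CK^\vee\otimes F\to0$. So $H^1(\CK^\vee\otimes F)=0$ and $\dim\Hom(\CK,F)=-Z\cdot c_1(F)$. This proves smoothness and the necessity of the condition.

A map $\CK\to F$ which is not onto has null cokernel, so it is killed by a surjection $F\to\CO_{C_i}(-1)$. Each such surjection kills a subspace of codimension $a_i$ in $\Hom(\CK,F)$. Under the stated condition these surjections vary, up to scalars, in a family of dimension less than $a_i$. So a general map is onto.
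\end{proof}

\begin{prop}\label{prop:comp}
\begin{enumerate}
\item For each $i$, the scheme $Q$ has an irreducible component of dimension $e-1$ and multiplicity $r_i$.
\item If $Z$ is reduced, then $Q$ is reduced. Its components correspond to the orientations of the dual tree in which every vertex $i$ without incoming edges has $a_i>0$. Each component is birational to $\BP^{e-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The ideal $I_{x/Z}$ of a point $x\in Z$ lies in the open part of $\fS$ where $H^0(F\otimes\omega_Z)=0$. On that part, the spaces $\Hom(F,\CO_Z)=H^1(F\otimes\omega_Z)^*$ form a vector bundle of rank $2$. The injective maps form an open substack of its total space, which is $\mathrm{Hilb}^1(Z)=Z$. So $x\mapsto I_{x/Z}$ is a smooth map $Z\to\fS$ of relative dimension $2$.

Compose this map with the involution $F\mapsto\mathcal{H}om(F,\omega_Z)$ of $\fS$. The resulting sheaves $F_x$ satisfy
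\[
\Hom(F_x,\CO_{C_i}(-1))=\Hom(\CO_{C_i}(-1),I_{x/Z})\subseteq\Hom(\CO_{C_i}(-1),\CO_Z)=H^0(\CO_{\BP^1}(a_i+1-n_i)).
\]
The last space has dimension at most $a_i$, since $n_i\geq2$. By Lemma \ref{lem:smooth}, $Z\times_\fS Q$ is smooth and surjective over $Z$, of relative dimension $e$. It is also smooth over $Q$, of relative dimension $2$. Smooth maps preserve multiplicities, so (1) follows.

If $Z$ is reduced, Theorem \ref{thm:nodal} with $t=0$ shows that $\fS$ is reduced and that line bundles are dense in it. A line bundle $L$ on $Z$ is rigid and determined by its multidegree. Its preimage in $Q$ is an open subset of the projective space of $\Hom(\CK,L)\cong\BC^e$.

It remains to list the null line bundles, which we do as in \cite{Beau}. A node divides $Z$ into two parts, on which a null $L$ has Euler characteristics $0$ and $1$. Orient the edge towards the second part. Then $\deg L|_{C_i}+1$ is the number of edges entering $i$. Conversely, a line bundle with these degrees is filtered by the $\CO_{C_i}(-1)$, so it is null. The space $\Hom(L,\CO_{C_i}(-1))$ is $\BC$ if no edge enters $i$, and zero otherwise. Now apply Lemma \ref{lem:smooth}.
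\end{proof}

For rational double points, a related link between the multiplicities of $Z$ and non-reduced schemes of modules appears in \cite{BG}.

\section{On the reducedness of the moduli spaces $M_\theta$}\label{sec:red}

\begin{prop}\label{prop:nonred}
If $y$ is not a rational double point and $(*)$ fails at $y$, then $M$ is not reduced.
\end{prop}

\begin{proof}
Suppose $Z$ is not reduced. By Proposition \ref{prop:comp}, $Q$ has a multiple component of dimension $e-1\geq2$. It is not contained in $X$, so it is a multiple component of $M$.

Suppose $Z$ is reduced. Then each $C_i$ meets $n_i-a_i$ other curves, so the failure of $(*)$ gives a curve with $a_i=0$ and $n_i\geq3$. Its image in $Y'$ is a singular point which is not a double point. By Proposition \ref{prop:comp}, the fibre of $M'$ over that point has dimension at least $2$. So $I_{X/M'}\neq0$, and the nilpotent ideal of Theorem \ref{thm:glue} is nonzero.
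\end{proof}

For the converse, assume $(*)$. Then $Z$ is reduced. We will write down equations for $M_\theta$, after compactifying a neighbourhood of $Z$ as one does for sandwiched singularities \cite{dJvS}.

Choose a general $t\in\fm$. Near $Z$, its divisor is $Z$ together with $e$ transversal discs. Near each disc take analytic coordinates with $t=x_1x_2$, the disc being $x_2=0$. Glue in a neighbourhood of $x_1=\infty$ using the coordinates $(x_1,t)$. This completes a neighbourhood of $Z$ to a proper family of genus zero curves over a disc, with smooth total space and reduced special fibre. Such a family is a blow-up of the trivial one.

Let $P\to\Spec\BC[[t]]$ be the resulting scheme, and let $T$ be the dual tree of its special fibre. A vertex $i$ of $T$ has valence $-C_i^2$. The completions of $X$ and $P$ along $Z$ agree. So complexes supported on $Z$, and their deformations, are the same on both.

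For $i\in T$ let $L_i$ be as in Theorem \ref{thm:vdb}. The module $\Lambda_i=H^0(P,L_i)$ is free of rank two over $\BC[[t]]$. For adjacent $i,j$ let $\epsilon_{ij}\colon L_i\to L_j$ be the map vanishing on the part of the fibre on the side of $i$, normalized so that $\epsilon_{ji}\epsilon_{ij}=t$. Choose $\eta_{ij}\in\Lambda_i$ not vanishing at $C_i\cap C_j$, and put $\xi_{ij}=\epsilon_{ji}\eta_{ji}\in\Lambda_i$. On $C_i$ the section $\xi_{ij}$ vanishes exactly at that node. So $(\xi_{ij},\eta_{ij})$ is a basis of $\Lambda_i$, and so is $(\xi_{ij},\xi_{ik})$ for $j\neq k$.

Let $V$ be the affine $\BC[[t]]$-scheme of scalars $c_{ij}$ and linear forms $\phi_i$ on $\Lambda_i$ satisfying
\begin{equation}\label{eq:V}
c_{ij}c_{ji}=t,\qquad\phi_i(\xi_{ij})=c_{ij}\,\phi_j(\eta_{ji})
\end{equation}
for all ordered pairs of adjacent vertices. The torus $\mathbb G_m^T$ acts by $\phi_i\mapsto\lambda_i\phi_i$ and $c_{ij}\mapsto\lambda_i\lambda_j^{-1}c_{ij}$. For a closed point $p$ over $t=0$, put $D(p)=\{i:\phi_i(p)=0\}$. Call $p$ \emph{admissible} if its stabilizer is trivial and $D(p)$ consists of components of $Z$.

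\begin{lem}\label{lem:model}
For every point of $M_\theta$ over $y$, there is an admissible $p$ such that $\widehat\CO_{V,p}$ is a power series ring over the completed local ring of $M_\theta$.
\end{lem}

\begin{proof}
We have $\Hom(L_i,\CO)=0$. The module $\Hom(L_i,L_j)$ is freely generated by the product of the $\epsilon$'s along the path from $i$ to $j$. Hence a module over $\mathrm{End}(\CO\oplus\bigoplus L_i)$ of dimension vector $(1,\dots,1)$, on which $t$ acts by a scalar, is given by data $(c,\phi)$ with $c_{ij}c_{ji}=t$ and $\phi_i\circ\epsilon_{ji}=c_{ij}\phi_j$. These relations are equivalent to \eqref{eq:V}.

By Theorem \ref{thm:vdb}, a stable object $E$ and its deformations give such modules. Since $\mathrm{End}(E)=\BC$, the element $t$ acts on each deformation by a scalar, and the stabilizer is trivial. If $C_i\not\subseteq Z$, then $L_i$ has a section with no zeros on $Z$, so $\phi_i\neq0$.
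\end{proof}

Where all $\phi_i$ are nonzero, the module is a skyscraper sheaf, and $V$ is a $\mathbb G_m^T$-torsor over $P$; see \cite{Kar}. Near an admissible point this gives a map from the locus $t\neq0$ to $P$. It is determined by any one $\phi_i$ up to scalars.

\begin{prop}\label{prop:local}
Let $p$ be admissible and $B=\widehat\CO_{V,p}$. Then $B$ is reduced. If $t\neq0$ in $B$, the map $\Spec B[1/t]\to P$ extends to $\Spec B/\ann(t)$, and makes $B/\ann(t)$ a power series ring over a completed local ring of $P$.
\end{prop}

\begin{proof}
We use induction on the size of $D=D(p)$. The case $D=\emptyset$ was noted above. We may use the torus to normalize units to $1$, since this only removes power series variables from $B$.

Call the arrow $i\to j$ \emph{open} if $c_{ij}(p)\neq0$. Each edge carries at most one open arrow. If $i\to j$ is open and we set $c_{ij}=1$, the equations on this edge become $c_{ji}=t$ and $\phi_j=\phi_i\circ\epsilon_{ji}$. We refer to this substitution as \emph{eliminating} $j$.

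\emph{Step 1: the vertices outside $D$.} Let $\partial D$ be the set of vertices outside $D$ and adjacent to it. Let $\alpha\in\partial D$ be adjacent to $i\in D$. At $p$ we have $\phi_\alpha(\xi_{\alpha i})=0$. Hence $\phi_\alpha(\eta_{\alpha i})\neq0$, and $\phi_\alpha(\xi_{\alpha k})\neq0$ for the other neighbours $k$ of $\alpha$. So $i\to\alpha$ is not open, $\alpha\to k$ is open, $\phi_k\neq0$ and $\phi_k(\xi_{k\alpha})=0$ at $p$.

Repeating this, we see that the vertices beyond $\alpha$ lie outside $D$ and can all be eliminated. We are left with the tree $D\cup\partial D$, whose leaves form $\partial D$. Triviality of the stabilizer means that each vertex of $D$ is joined to $\partial D$ by edges which carry open arrows.

\emph{Step 2: the sources.} Call a vertex of this tree a \emph{source} if it emits an open arrow and receives none. Some vertex of $\partial D$ is a source. Let $\Theta$ be the smallest subtree which contains all sources and meets $D$.

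Every edge of $D$ outside $\Theta$ carries an open arrow pointing away from $\Theta$. Indeed, if it carried no open arrow, the branch beyond it would contain a source in $\partial D$. If it carried an inward arrow, following open arrows backwards would lead to a source in that branch. So we can eliminate the vertices of $D\setminus\Theta$.

Let $\beta\in\partial D$ be a vertex which is not a source, with neighbour $k$. Normalize $\phi_\beta(\eta_{\beta k})=1$. What remains of this edge is one variable $z_\beta=c_{\beta k}$, which vanishes at $p$, and one equation
\begin{equation}\label{eq:beta}
t=z_\beta\,\phi_i(\xi_\beta).
\end{equation}
Here $i$ is the vertex of $\Theta$ nearest to $\beta$, and we say that $\beta$ is \emph{attached} to $i$. The section $\xi_\beta\in\Lambda_i$ vanishes on $C_i$ exactly at the node leading to $\beta$. If $i$ is a leaf of $\Theta$ with neighbour $j\in\Theta$, write $\xi_\beta=\lambda_\beta\eta_{ij}+\mu_\beta\xi_{ij}$ with $\lambda_\beta,\mu_\beta\in\BC[[t]]$. Then $\lambda_\beta$ is a unit.

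\emph{Step 3: one source.} In this case $\Theta=\{\alpha,i\}$ with $\alpha\in\partial D$. Normalize $c_{\alpha i}=\phi_\alpha(\eta_{\alpha i})=1$, so that $\phi_i(\xi_{i\alpha})=t$. Put $u=\phi_i(\eta_{i\alpha})$. In the coordinates $w_\beta=\lambda_\beta z_\beta/(1-\mu_\beta z_\beta)$, equation \eqref{eq:beta} reads $t=uw_\beta$. There is at least one $\beta$, so
\[
B=\BC[[u,w_\beta]]/\bigl(u(w_\beta-w_{\beta'})\bigr).
\]
This ring is reduced, and $B/\ann(t)=\BC[[u,w]]$. Since $w=\phi_i(\xi_{i\alpha})/\phi_i(\eta_{i\alpha})$ and $t=uw$, this is the completed local ring of $P$ at $C_i\cap C_\alpha$.

\emph{Step 4: several sources, modulo $t$.} Now the leaves $\ell$ of $\Theta$ are sources. Let $\Theta^\circ\subseteq D$ be the set of its other vertices. Every vertex of $D\cap\Theta$ is joined to a source in $\partial D$ by edges of $\Theta$ carrying open arrows. So each leaf $\ell$ has an open arrow to its neighbour $j\in\Theta$, and therefore $j\in\Theta^\circ$.

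Normalize $c_{\ell j}=1$ and put $u_\ell=\phi_\ell(\eta_{\ell j})$. This is a unit exactly when $\ell\in\partial D$. We have $c_{j\ell}=t$ and $\phi_\ell(\xi_{\ell j})=\phi_j(\eta_{j\ell})$. The remaining equations are \eqref{eq:V} on the edges of $\Theta^\circ$, the equations \eqref{eq:beta}, and
\begin{equation}\label{eq:leaf}
\phi_j(\xi_{j\ell})=tu_\ell .
\end{equation}

We claim that $\phi_j(\xi_{jk})\in tB$ for all $j\in\Theta^\circ$ and all neighbours $k\in\Theta$. We use induction on the size of the branch beyond $k$. If $k$ is a leaf, the claim is \eqref{eq:leaf}. Otherwise $\eta_{kj}$ is a combination of $\xi_{kj}$ and $\xi_{kk'}$, for another neighbour $k'\in\Theta$ of $k$. We have $c_{jk}\phi_k(\xi_{kj})=t\phi_j(\eta_{jk})$, and $\phi_k(\xi_{kk'})\in tB$ by induction. This proves the claim.

Each $j\in\Theta^\circ$ has two neighbours in $\Theta$, so $\phi_j\equiv0\pmod t$. Thus the equations of $B/tB$ in the variables $c,u,z$ are $c_{ij}c_{ji}=0$, and $z_\beta u_\ell=0$ for $\beta$ attached to a leaf $\ell$. These are squarefree monomials, so $B/tB$ is reduced. We may therefore assume $t\neq0$.

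\emph{Step 5: dividing by $t$.} No $\beta$ is attached to $\Theta^\circ$, since \eqref{eq:beta} would give $t\in t\fm_B$. So all neighbours in $T$ of a vertex of $\Theta^\circ$ lie in $\Theta$.

Put $B''=B/\ann(t)$. For $j\in\Theta^\circ$, the form $\psi_j=\phi_j/t$ is well defined over $B''$. For a leaf $\ell\in\partial D$ put $w_\ell=t/u_\ell$. A leaf $\ell\in D$ has at least one $\beta$ attached to it, and \eqref{eq:beta} reads
\[
t=u_\ell w_\beta,\qquad w_\beta=\frac{\lambda_\beta z_\beta}{1-\mu_\beta z_\beta\psi_j(\eta_{j\ell})},
\]
for any lift of $\psi_j$ to $B$. The differences $w_\beta-w_{\beta'}$ are killed by $u_\ell$, hence by $t$. So the $w_\beta$ have a common image $w_\ell$ in $B''$.

Over $B''$, the pair $(c,\psi)$ satisfies \eqref{eq:V} on $\Theta^\circ$, and
\[
\psi_j(\xi_{j\ell})=u_\ell,\qquad u_\ell w_\ell=t.
\]
These are the equations of $V$ under the normalization $\psi_\ell(\eta_{\ell j})=1$, with $c_{j\ell}=u_\ell$, $c_{\ell j}=w_\ell$ and all outward arrows beyond the leaves equal to $1$. We obtain a point $p'$ of $V$, with completed local ring $B'$ under this normalization, and a map $B'\to B''$.

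Since $w_\ell$ vanishes at $p'$, we have $D(p')\subseteq\Theta^\circ$. A vertex adjacent to a source in $\partial D$ is not in $D(p')$, because there $u_\ell$ is a unit. Hence $D(p')$ is smaller than $D$, and $p'$ is admissible.

All $-C_j^2$ neighbours of a vertex $j\in D(p')$ are components of $Z$. By $(*)$, $C_j$ is a $(-2)$-curve. By Step 1, $D(p')$ is connected, so it is empty or a chain of vertices of valence two. We claim that $t$ is a nonzerodivisor in $B'$. This is clear if $D(p')$ is empty. For a chain $1,\dots,k$ with outer neighbours $0$ and $k+1$, choose the sections so that $\eta_{i,i\pm1}=\xi_{i,i\mp1}$ for $1\leq i\leq k$. Normalize the values of the linear forms on $\eta_{0,1}$ and $\eta_{k+1,k}$ to $1$. Then \eqref{eq:V} determines all the linear forms, and only the equations $c_{i,i+1}c_{i+1,i}=t$ for $0\leq i\leq k$ remain. These define a flat $\BC[[t]]$-scheme, which proves the claim.

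The formulas
\[
\phi_j=t\psi_j,\qquad z_\beta=\frac{w_\ell}{\lambda_\beta+\mu_\beta w_\ell\psi_j(\eta_{j\ell})}
\]
define a map $B\to B'$. It kills $\ann(t)$ by the claim, and the induced map is inverse to $B'\to B''$. So $B''\cong B'$. By induction $B'$ is a power series ring over a completed local ring of $P$. The two maps to $P$ agree, since $\phi_j$ and $\psi_j$ are proportional.

Finally, let $b\in B$ be nilpotent. By Step 4, $b=tb'$ for some $b'$. As $B''$ is a domain in which $t\neq0$, the element $b'$ vanishes in $B''$. Hence $b=0$.
\end{proof}

\begin{thm}\label{thm:red}
For the minimal resolution $X$ of $Y$, the following are equivalent.
\begin{enumerate}
\item $M$ is reduced.
\item $M_\theta$ is reduced for every small generic $\theta$.
\item Every singular point of $Y$ is a rational double point or satisfies $(*)$.
\end{enumerate}
In this case $M_\theta\cong X\sqcup_ZQ_\theta$ over a neighbourhood of each singular point $y$, where $Q_\theta$ is the fibre of $M_\theta$ over $y$.
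\end{thm}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{prop:nonred}. Assume (3). Rational double points are covered by \eqref{eq:mckay}. Near any other singular point, $M_\theta$ is reduced by Lemma \ref{lem:model} and Proposition \ref{prop:local}.

Let $X_\theta\subseteq M_\theta$ be the closure of the smooth locus of $Y$. It is locally defined by $\ann(t)$, so it is smooth by Proposition \ref{prop:local}. It is thus a resolution of $Y$, and it maps to the minimal resolution $X$. Where $t\neq0$, this map and the map to $P$ both send a skyscraper sheaf to its support. So they agree under the identification of the completions along $Z$. By Proposition \ref{prop:local} the map $X_\theta\to X$ is \'etale, and hence an isomorphism.

The reduced space $M_\theta$ is therefore the union of $X$ and $Q_\theta$, and their scheme-theoretic intersection is $Z$.
\end{proof}

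\end{document}
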